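\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Mcal}{{\mathcal M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the LDP for RWRC]{A short proof of the large deviation principle\\ for the local times of a random walk\\ among random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:} We give a short proof of the annealed large deviation principle of K\"onig, Salvi and Wolff for the local times of a random walk among random conductances in a finite subset of $\Z^d$, under the original assumptions. For the upper bound, we send the walk back and forth between two sites. This turns the classical principle for a fixed environment into an inequality valid for all times and all environments, which can then be averaged directly. For the lower bound, we compare environments by adding Poisson clocks. No change of measure, test function or Tauberian theorem is needed.}
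\end{quote}

\section{Introduction}

Section~\ref{sec:model} describes the model and earlier work, Section~\ref{sec:result} states the theorem, and Section~\ref{sec:heur} explains the idea. The lower and the upper bound are proved in Sections~\ref{sec:lb} and~\ref{sec:ub}.

\subsection{Continuous-time random walk among random conductances}\label{sec:model}

Let $\om=(\om_{xy})$ be i.i.d.\ random variables with values in $(0,\infty)$, indexed by the undirected nearest-neighbour edges $\{x,y\}$ of $\Z^d$. Their law is denoted by $\Pr$ and the corresponding expectation by $\langle\cdot\rangle$. Given $\om$, the {\it random walk among random conductances} $(X_t)_{t\geq0}$ jumps from a site $x$ to each neighbour $y$ at rate $\om_{xy}$. Its law when started from $x$ is $\P_x^\om$, and its local times are
$$
\ell_t(z)=\int_0^t{\bf 1}_{\{X_s=z\}}\,{\rm d}s,\qquad z\in\Z^d,\ t>0.
$$

Suppose that the walk is required to stay in a finite set. For fixed conductances, $\frac1t\ell_t$ then satisfies the classical large deviation principle (LDP) of Donsker and Varadhan \cite{DV75} and G\"artner \cite{G77}. K\"onig, Salvi and Wolff \cite{KSW12} showed that averaging over conductances which can be arbitrarily small leads to an LDP with a slower speed. K\"onig and Wolff \cite{KW13} extended this to growing boxes under further assumptions, among them boundedness of the conductances.

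The purpose of this note is to simplify the proof in \cite{KSW12}. There, the upper bound is obtained by inserting a perturbed test function into the Feynman--Kac formula, controlling three error terms uniformly in the environment, and applying de Bruijn's Tauberian theorem. We replace all of this by a concatenation of paths and one exponential moment. For the lower bound we keep the strategy of \cite{KSW12}, but a short coupling replaces their construction of a Radon--Nikodym density on path space. Both proofs use the classical LDP for a fixed environment.

The individual tools are not new. The variational formula for the rate function is from \cite{KSW12}, and superposing Poisson clocks is a standard coupling. Supermultiplicativity on convex sets is classical, see \cite[Ch.~IV]{DS89}. Cerf \cite{C22} points out that it turns the Donsker--Varadhan upper bound into a finite-time inequality. He works in discrete time, and his inequality involves an infimum over the starting point. Our Lemma~\ref{lem:convex} uses the same argument, together with a time reversal that removes the infimum at a cost independent of the conductances. Related finite-time bounds appear in \cite{W00} for half-spaces and in \cite{BHK07} for general sets, the latter with a prefactor that grows with the jump rates. What we add is the observation that these soft arguments suffice for the annealed theorem.

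\subsection{Main result}\label{sec:result}

We assume that, for some $\eta,D\in(0,\infty)$,
\begin{equation}\label{tails}
\log\Pr(\om_{xy}\leq\eps)\sim-D\eps^{-\eta},\qquad\eps\downarrow0.
\end{equation}
In particular, $\om_{xy}$ has essential infimum zero. Nothing is assumed about its upper tail.

Let $B\subset\Z^d$ be finite and connected with $0\in B$, and let $E_B$ be the set of edges with at least one endpoint in $B$. The probability measures on $B$ form a compact simplex $\Mcal_1(B)\subset\R^B$. We write its elements as $g^2$, where $g\geq0$ and $g=0$ outside $B$. For Borel sets $A\subset\Mcal_1(B)$, put
$$
p_t^\om(A)=\P_0^\om\big(\tfrac1t\ell_t\in A,\ X_{[0,t]}\subset B\big).
$$

\begin{theorem}[Annealed LDP for $\frac1t\ell_t$, \cite{KSW12}]\label{thm:main}
Assume \eqref{tails}. Let $\alpha=\frac\eta{\eta+1}$ and $K_{\eta,D}=(1+\frac1\eta)(D\eta)^{\frac1{\eta+1}}$, and define
$$
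J(g^2)=K_{\eta,D}\sum_{\{x,y\}\in E_B}|g(x)-g(y)|^{2\alpha},\qquad g^2\in\Mcal_1(B).
$$
Then the sub-probability measures $\langle p_t^\om(\cdot)\rangle$ satisfy an LDP on $\Mcal_1(B)$ with speed $t^\alpha$ and rate function $J$. That is, $J$ has compact level sets, and
\begin{align}
\liminf_{t\to\infty}t^{-\alpha}\log\langle p_t^\om(O)\rangle&\geq-\inf_OJ\qquad\text{for open }O\subset\Mcal_1(B),\label{lb}\\
\limsup_{t\to\infty}t^{-\alpha}\log\langle p_t^\om(C)\rangle&\leq-\inf_CJ\qquad\text{for closed }C\subset\Mcal_1(B).\label{ub}
\end{align}
\end{theorem}

The consequences for the non-exit probability from $B$ and for the lower tails of the principal Dirichlet eigenvalue can be found in \cite{KSW12}. On convex sets, our proof also gives an upper bound for every fixed $t$, see \eqref{finitetime}.

\subsection{Heuristic derivation}\label{sec:heur}

For $\varphi\in(0,\infty)^{E_B}$, define
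\begin{equation}\label{IH}
I_\varphi(g^2)=\sum_{\{x,y\}\in E_B}\varphi_{xy}|g(x)-g(y)|^2,\qquad H(\varphi)=D\sum_{e\in E_B}\varphi_e^{-\eta}.
\end{equation}
On the exponential scale, it costs $H(\varphi)$ to make the conductances as small as $\varphi$. In that environment, it costs $tI_\varphi(g^2)$ to keep $\frac1t\ell_t$ close to $g^2$. The least total cost is $t^\alpha J(g^2)$, see \eqref{var} below.

A lower bound only requires following one such strategy. The upper bound is harder, because it has to cover all environments at once. The rescaled conductances $t^{1/(\eta+1)}\om$ typically leave every compact set, and the classical LDP asserts no uniformity in the environment. However, a long stretch of path can be assembled from many independent short ones. So the asymptotic cost per unit time already limits the probability of a short stretch, and this supplies the missing uniformity.

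\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The function $J$ is continuous on a compact space, so only \eqref{lb} and \eqref{ub} need proof. Edges outside $E_B$ do not affect $p_t^\om$. We therefore delete them, which makes the walk a finite Markov chain, and call any $\varphi\in(0,\infty)^{E_B}$ an {\it environment}. We use the following classical result.

\begin{theorem}[LDP in a fixed environment, \cite{DV75,G77}]\label{thm:DV}
For each fixed environment $\varphi$, each open $O\subset\Mcal_1(B)$ and each closed $C\subset\Mcal_1(B)$,
$$
\liminf_{t\to\infty}\tfrac1t\log p_t^\varphi(O)\geq-\inf_OI_\varphi,\qquad
\limsup_{t\to\infty}\tfrac1t\log p_t^\varphi(C)\leq-\inf_CI_\varphi.
$$
\end{theorem}

For this formulation, see \cite[Theorem~1.1]{KW13} and the display following it. It is the LDP for the irreducible symmetric chain on $B$ whose jumps out of $B$ are suppressed, weighted by the survival factor $\exp\{-\sum_{x\in B,\,y\notin B,\,y\sim x}\varphi_{xy}\ell_t(x)\}$. By Varadhan's lemma, this factor contributes the boundary edges to $I_\varphi$.

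Both bounds rest on one identity. For $a\geq0$ we have $\inf_{u>0}(au+Du^{-\eta})=K_{\eta,D}\,a^\alpha$. Indeed, for $a>0$ the minimiser is $u=(D\eta/a)^{1/(\eta+1)}$, and for $a=0$ we let $u\to\infty$. Taking $a=t|g(x)-g(y)|^2$ on each edge gives
\begin{equation}\label{var}
\inf_{\varphi}\big[tI_\varphi(g^2)+H(\varphi)\big]=t^\alpha J(g^2),\qquad t>0,\ g^2\in\Mcal_1(B).
\end{equation}

\subsection{Proof of the lower bound}\label{sec:lb}

We begin with a comparison of environments, a variant of \cite[Corollary~2.2]{KSW12}.

\begin{lemma}\label{lem:compare}
Let $\varphi,\psi$ be environments with $\varphi_e\leq\psi_e\leq\varphi_e+\eps$ for all $e\in E_B$. Then, for all $t>0$ and all Borel sets $A\subset\Mcal_1(B)$,
$$
p_t^\psi(A)\geq\e^{-\eps|E_B|t}\,p_t^\varphi(A).
$$
\end{lemma}

\begin{proof}
Give the edges independent Poisson clocks of rates $\varphi_e$, and let the walk cross an edge at its current site whenever a clock on that edge rings. This is the walk in $\varphi$. Adding a second, independent family of clocks of rates $\psi_e-\varphi_e$ yields the walk in $\psi$. With probability at least $\e^{-\eps|E_B|t}$, none of the added clocks rings by time $t$. This event is independent of the first walk, and on it the two walks agree up to time $t$.
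\end{proof}

To prove \eqref{lb}, fix an open set $O$, a point $g^2\in O$, an environment $\varphi$ and $\eps>0$. Put $s=t^\alpha$, so that $t/s=s^{1/\eta}$. Multiplying all conductances by a constant speeds up the walk by that constant, and hence $p_t^\om(O)=p_s^{s^{1/\eta}\om}(O)$. Applying Lemma~\ref{lem:compare} on the event
$$
G_s=\big\{\varphi_e<s^{1/\eta}\om_e\leq\varphi_e+\eps\text{ for all }e\in E_B\big\},
$$
we obtain
\begin{equation}\label{restrict}
\langle p_t^\om(O)\rangle\geq\e^{-\eps|E_B|s}\,p_s^\varphi(O)\Pr(G_s).
\end{equation}
By \eqref{tails}, $\Pr(s^{1/\eta}\om_e\leq u)=\exp\{-sDu^{-\eta}+o(s)\}$ for each $u>0$. The value at $u=\varphi_e$ is thus negligible compared with the value at $u=\varphi_e+\eps$, and independence gives $\frac1s\log\Pr(G_s)\to-H(\varphi+\eps)\geq-H(\varphi)$. Now \eqref{restrict} and Theorem~\ref{thm:DV} show that
$$
\liminf_{t\to\infty}t^{-\alpha}\log\langle p_t^\om(O)\rangle\geq-\eps|E_B|-I_\varphi(g^2)-H(\varphi).
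$$
Let $\eps\downarrow0$ and take the supremum over $\varphi$. By \eqref{var} with $t=1$, the right-hand side becomes $-J(g^2)$. Since $g^2\in O$ was arbitrary, \eqref{lb} follows.

\subsection{Proof of the upper bound}\label{sec:ub}

On convex sets, the upper bound of Theorem~\ref{thm:DV} holds at every finite time, with a prefactor that does not depend on the environment.

\begin{lemma}\label{lem:convex}
For every closed convex set $A\subset\Mcal_1(B)$, every environment $\varphi$ and every $t>0$,
$$
p_t^\varphi(A)\leq|B|\exp\Big\{-t\inf_AI_\varphi\Big\}.
$$
\end{lemma}

\begin{proof}
Keep $\varphi$ and $t$ fixed, and put
$$
q(x,y)=\P_x^\varphi\big(\tfrac1t\ell_t\in A,\ X_{[0,t]}\subset B,\ X_t=y\big),\qquad x,y\in B.
$$
The jump rates are symmetric, so the walk is reversible with respect to counting measure. Reversing a path changes neither its range nor its local times. Hence $q(x,y)=q(y,x)$.

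Fix $y\in B$ and $n\in\N$, and cut $[0,nt]$ into $n$ intervals of length $t$. Require the walk to be at $y,0,y,0,\dots$ at the times $t,2t,\dots,nt$, to stay in $B$, and to have normalised local times in $A$ on each of the $n$ intervals. By the Markov property and the symmetry of $q$, this event has probability $q(0,y)^n$. On it, $\frac1{nt}\ell_{nt}$ is an average of $n$ elements of $A$, and so lies in $A$. Therefore $q(0,y)^n\leq p_{nt}^\varphi(A)$, and Theorem~\ref{thm:DV} gives
$$
q(0,y)\leq\limsup_{n\to\infty}p_{nt}^\varphi(A)^{1/n}\leq\exp\Big\{-t\inf_AI_\varphi\Big\}.
$$
Summing over $y\in B$ finishes the proof.
\end{proof}

We now average over the environment. Let $A$ be closed and convex, and let $\theta\in(0,1)$. By \eqref{var}, we have $tI_\om\geq t^\alpha J-H(\om)$ on $\Mcal_1(B)$ for every $\om$. Since $p_t^\om(A)\leq1$, Lemma~\ref{lem:convex} yields
$$
p_t^\om(A)\leq p_t^\om(A)^\theta\leq|B|\,\e^{\theta H(\om)}\exp\Big\{-\theta t^\alpha\inf_AJ\Big\}.
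$$
Assumption \eqref{tails} says that $\log\Pr(D\om_e^{-\eta}\geq r)\sim-r$ as $r\to\infty$. As $\theta<1$, it follows that $\langle\exp\{\theta D\om_e^{-\eta}\}\rangle<\infty$. By independence, $c_\theta=|B|\langle\e^{\theta H(\om)}\rangle$ is finite, and
\begin{equation}\label{finitetime}
\langle p_t^\om(A)\rangle\leq c_\theta\exp\Big\{-\theta t^\alpha\inf_AJ\Big\},\qquad t>0.
\end{equation}

Finally, let $C\subset\Mcal_1(B)$ be closed and nonempty, and let $\delta>0$. Since $C$ is compact and $J$ is continuous, $C$ is covered by finitely many closed Euclidean balls of $\Mcal_1(B)$ on each of which $J\geq\inf_CJ-\delta$. These balls are convex. Summing \eqref{finitetime} over them gives
$$
\limsup_{t\to\infty}t^{-\alpha}\log\langle p_t^\om(C)\rangle\leq-\theta\Big(\inf_CJ-\delta\Big).
$$
Letting $\delta\downarrow0$ and $\theta\uparrow1$ proves \eqref{ub}, and with it Theorem~\ref{thm:main}.\qed

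\begin{remark}
The proof in \cite{KSW12} quotes only the lower bound of Theorem~\ref{thm:DV}. We could do the same, because Lemma~\ref{lem:convex} also follows from a standard duality argument (compare \cite{W00,C22}). For $V\in\R^B$, the Feynman--Kac and Rayleigh--Ritz formulas give
$$
\E_0^\varphi\big[\e^{(V,\ell_t)};\,X_{[0,t]}\subset B\big]\leq|B|\exp\Big\{t\max_{\nu\in\Mcal_1(B)}\big[(V,\nu)-I_\varphi(\nu)\big]\Big\},
$$
where $(\cdot,\cdot)$ is the inner product of $\R^B$. For nonempty $A$, Markov's inequality then yields
$$
p_t^\varphi(A)\leq|B|\exp\Big\{-t\sup_{V}\ \min_{\mu\in A,\,\nu\in\Mcal_1(B)}\big[(V,\mu-\nu)+I_\varphi(\nu)\big]\Big\}.
$$
The bracket is affine in $V$. It is convex and continuous in $(\mu,\nu)$, which ranges over a compact convex set. By the minimax theorem \cite{F53}, the supremum and the minimum may be interchanged, and the supremum over $V$ then forces $\nu=\mu$.
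\end{remark}

\end{document}
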